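\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb{R}}

\title{Every convex polyhedron with at least 11 vertices has a\\ mono-unstable realization with point masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex polyhedron with equal masses at its vertices is mono-unstable if it can be balanced on exactly one vertex. Papp, Reg\H os, Domokos and Boz\'oki proved that the smallest such polyhedron has 11 vertices. We show that the number of vertices is the only combinatorial obstruction: a combinatorial type of convex polyhedra has a mono-unstable representative if and only if it has at least 11 vertices (Theorem~\ref{thm:main}). The representative can be chosen to have exactly four equilibria. The same criterion holds in the plane and in every dimension $d\ge6$, and in dimensions 4 and 5 it holds with at most finitely many exceptions (Theorem~\ref{thm:dim}).
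\end{abstract}

\section{Introduction and the main result}

\subsection{Combinatorial types and mechanics}

The number of positions in which a polyhedron can be balanced depends on its metric shape, but it is also constrained by its face structure. One may study these constraints at three levels of detail, by asking
\begin{itemize}
\item for the least number of vertices or faces compatible with a given mechanical behavior;
\item for all the vertex and face numbers compatible with it;
\item for all the combinatorial types compatible with it.
\end{itemize}
At the first level, a lower bound is matched by a single example. At the third, one needs a construction for every admissible graph, including the graphs of the smallest admissible size. In this paper we give a complete answer at the third level for polyhedra with equal point masses and one unstable equilibrium.

\subsection{Earlier work on monostatic polyhedra}

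We use the terminology of \citet{balancing} and \citet{PRDB}.

\begin{definition}
Let $P\subset\R^d$ be a convex $d$-polytope with center of mass $g$. A boundary point $q$ is an \emph{equilibrium} if the hyperplane through $q$ orthogonal to $q-g$ supports $P$. It is \emph{nondegenerate} if it lies in the relative interior of the face cut out by this hyperplane. In that case it is \emph{stable} if this face is a facet, \emph{unstable} if it is a vertex, and a \emph{saddle} otherwise. The numbers of stable and unstable equilibria are denoted by $S$ and $U$, and $P$ is \emph{mono-unstable} if $U=1$. We call $P$ a \emph{0-skeleton} if $g$ is the average of its vertices.
\end{definition}

A polyhedron is a convex 3-polytope, and $V$ and $F$ denote the numbers of vertices and faces. The subject began with the homogeneous polyhedron with $S=1$ of \citet{CG}. For homogeneous mono-unstable polyhedra, \citet{balancing} gave an example with $V=18$, and \citet{BDPR} proved that $V\ge7$.

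For mono-unstable 0-skeletons, \citet{BDKR} proved that $V\ge8$. \citet{DK} found examples with $V=11$, one of which has $F=8$, by using a version of Conway's spiral due to \citet{Dawson}. The matching lower bound was then obtained by semidefinite optimization.

\begin{theorem}[\citealp{PRDB}]\label{thm:PRDB}
In every dimension $d\ge2$, a mono-unstable 0-skeleton has at least 11 vertices.
\end{theorem}

This settles the first of the three questions above. The other two have been considered in the setting where the center of mass may be chosen freely. There, \citet{ADDR} realized $S=U=1$ for all vertex and face numbers except those of the tetrahedron, and conjectured the corresponding statement for combinatorial types. For 0-skeletons the center of mass is determined by the shape, and we know of no earlier answer to either question.

\subsection{The main result: all combinatorial types of mono-unstable 0-skeletons}

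\begin{theorem}\label{thm:main}
A polyhedron is combinatorially equivalent to a mono-unstable 0-skeleton if and only if it has at least 11 vertices.
\end{theorem}

Necessity is Theorem~\ref{thm:PRDB}. Our contribution is sufficiency, which we prove in a slightly stronger form.

\begin{theorem}\label{thm:exist}
Every polyhedron with $V\ge11$ is combinatorially equivalent to a 0-skeleton with $U=1$ and $S=2$, all of whose equilibria are nondegenerate.
\end{theorem}

By the Poincar\'e--Hopf formula such a 0-skeleton has one saddle, hence four equilibria in total. Thus the minimum $V=11$ is attained by \emph{every} combinatorial type with 11 vertices, and there are mono-unstable icosahedra and dodecahedra. Steinitz's description of the possible pairs $(V,F)$ gives the following.

\begin{corollary}
A three-dimensional mono-unstable 0-skeleton with $V$ vertices and $F$ faces exists if and only if $V\ge11$ and $V/2+2\le F\le 2V-4$.
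\end{corollary}

The classification extends to almost all dimensions.

\begin{theorem}\label{thm:dim}
Let $d\ge2$ and $d\ne4,5$. A $d$-polytope is combinatorially equivalent to a mono-unstable 0-skeleton if and only if $V\ge11$. If $d\ge6$ and $V\ge11$, or if $d\ge3$ and $V\ge26$, then every $d$-polytope with $V$ vertices even has a projective image that is a mono-unstable 0-skeleton; this last statement includes $d=4,5$.
\end{theorem}

The proof of Theorem~\ref{thm:exist} has three parts. We first describe mono-unstable heptagons with two heavy vertices (Section~\ref{sec:planar}). We then show that a polyhedron can be flattened onto such a heptagon whenever its graph contains a structure that we call a good comb (Section~\ref{sec:lift}). Finally, we prove that every polyhedral graph with at least 11 vertices contains a good comb (Section~\ref{sec:comb}). Theorem~\ref{thm:dim} is proved in Section~\ref{sec:dim}. Apart from the use of Theorem~\ref{thm:PRDB}, nothing depends on a computer.

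\section{Proof of the main result}

We use the strict form of the criterion of \citet{BDKR}. Say that a point $r$ is \emph{shadowed} by $r'$ if $r'\cdot r>|r|^2$. A finite family of points in $\R^2$, with repetitions allowed, is \emph{admissible} if its sum is zero and all of its members but one are shadowed by other members.

\begin{lemma}\label{lem:flat}
For each admissible family $r_1,\dots,r_V$ there is an $\varepsilon>0$ with the following property. If $P$ is a $d$-polytope with vertices $v_1,\dots,v_V$, and the projection of each $v_i$ to the first two coordinates is within $\varepsilon$ of $r_i$, then some affine image of $P$ is a mono-unstable 0-skeleton. For $d=3$ we may also require that $S=2$ and that all equilibria are nondegenerate.
\end{lemma}

\begin{proof}
Translate the vertex average to the origin and multiply the last $d-2$ coordinates by $\eta>0$. If $\varepsilon$ and then $\eta$ are small, all vertices but one are shadowed by other vertices. A shadowed vertex is not an equilibrium, while a vertex farthest from the origin is a nondegenerate one. Hence $U=1$.

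For $d=3$, rotate $P$ slightly before scaling, so that no face is vertical and the vertical axis meets no edge. As $\eta\to0$, the feet of the perpendiculars from the origin to the face planes tend to the origin. So for small $\eta$ exactly two of them lie in their faces, and none lies on an edge. Thus $S=2$. A degenerate equilibrium inside an edge would be one of these feet, so there is none.
\end{proof}

\subsection{Heptagons with two heavy vertices}\label{sec:planar}

The following configurations are variants of the double spirals of \citet{Dawson} and \citet{DK}, in which the tail of each spiral is collapsed to a point.

\begin{lemma}\label{lem:hept}
Let $K,K'\ge2$ be integers with $N=K+K'\ge6$. There is a strictly convex heptagon $r,a,b,c,c',b',a'$ whose vertices form an admissible family when $c$ is taken $K$ times and $c'$ is taken $K'$ times. Its side $cc'$ is horizontal.
\end{lemma}

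\begin{proof}
If $N\le11$, let $h=1120/N$. If $N\ge12$, let $h>100$ be sufficiently close to $100$. In both cases $h>100$ and $Nh\ge1120$. Put
\begin{gather*}
r=(0,Nh-140),\qquad a,a'=(\pm371,170),\qquad b,b'=(\pm270,-100),\\
c=(270K'/N,-h),\qquad c'=(-270K/N,-h).
\end{gather*}
The weighted sum is zero. We have $r\cdot a\ge166600>166541=|a|^2$ and $a\cdot b=83170>82900=|b|^2$, and likewise for $a'$ and $b'$. Moreover,
\[
b\cdot c-|c|^2=b'\cdot c'-|c'|^2=\frac{72900\,KK'-Nh(Nh-100N)}{N^2}.
\]
For $N\le11$ the numerator is at least $72900\cdot8-1120\cdot520=800$. For $N\ge12$ it is positive by the choice of $h$. So the family is admissible.

The side $ra$ has negative slope, $ab$ has slope $270/101$, and $bc$ has slope $N(h-100)/(270K)$, which lies in $(0,1)$. The left half is similar, so the heptagon is strictly convex.
\end{proof}

\subsection{From polygons to polyhedra}\label{sec:lift}

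By Steinitz's theorem, the graphs of polyhedra are the 3-connected planar graphs, which we call \emph{polyhedral}. We identify vertex sets with the subgraphs they induce. We use the following standard facts. A polyhedral graph has an essentially unique embedding in the sphere. A cycle bounds a face if and only if it is induced and its removal leaves a connected graph \citep{Tutte}. Two faces meet in at most a vertex or an edge.

\begin{definition}
A \emph{comb} in a graph is a partition of the vertices into a path $L=x_1\dots x_m$, $m\ge2$, and two connected sets $C,C'$, the \emph{hubs}, such that
\begin{enumerate}
\item[(i)] the hubs are adjacent to each other;
\item[(ii)] each of $x_1$ and $x_m$ is adjacent to both hubs;
\item[(iii)] every $x_i$ is adjacent to at least one hub.
\end{enumerate}
The comb is \emph{good} if $m\ge6$, or if $m=5$ and both hubs have at least two vertices.
\end{definition}

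\begin{proposition}\label{prop:comb}
Every polyhedral graph with at least 11 vertices has a good comb.
\end{proposition}

We postpone the proof and first explain how combs are used. A comb whose hubs are single vertices can be realized above any convex polygon. This is a polyhedral form of the known self-stress of Gr\"unbaum's tensegrity polygons; see \citet{RW}.

\begin{lemma}\label{lem:fan}
Let $q_0,\dots,q_{m+1}$, $m\ge2$, be a strictly convex polygon. For $i=1,\dots,m$ choose a diagonal $\delta_i$ from $q_i$ to $q_0$ or to $q_{m+1}$, so that necessarily $\delta_1=q_1q_{m+1}$ and $\delta_m=q_mq_0$. There is a polyhedron whose vertices project bijectively to the $q_i$, and whose edges project to the sides of the polygon and the chosen diagonals.
\end{lemma}

\begin{proof}
Let $\lambda_i$ be an affine function that vanishes on $\delta_i$ and is positive at $q_{i+1}$. For $0\le i\le m$, let $e_i$ be an affine function that vanishes on $q_iq_{i+1}$ and is positive inside the polygon. Scale $e_1,\dots,e_m$ in turn so that $e_i=e_{i-1}$ on $\delta_i$. Then $e_i=e_{i-1}-\alpha_i\lambda_i$, and evaluation at $q_{i+1}$ gives $\alpha_i>0$. Put
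\[
\varphi^+=e_0-\sum_{\delta_i\ni q_0}\alpha_i\max(\lambda_i,0),\qquad
\varphi^-=\sum_{\delta_i\ni q_{m+1}}\alpha_i\max(\lambda_i,0).
\]
On the side $q_iq_{i+1}$ we have $\lambda_j\ge0$ for $j\le i$ and $\lambda_j\le0$ for $j>i$, so $\varphi^+-\varphi^-=e_i=0$ there. On the remaining side $q_{m+1}q_0$ the difference is affine and vanishes at both ends. Being concave and not identically zero, it is positive inside the polygon. The region between the graphs of the convex function $\varphi^-$ and the concave function $\varphi^+$ is the required polyhedron.
\end{proof}

The next lemma expands the hubs and restores the missing edges. For the contraction of a single edge, an approximation of this kind was obtained by \citet{HSW}, also by means of Tutte embeddings and Maxwell liftings. We need to treat whole connected sets at once. The first step of the proof is the familiar bending of a face, used for instance by \citet{ADDR}.

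\begin{lemma}\label{lem:minor}
Let the vertices of a polyhedral graph $G$ be partitioned into connected sets $X_0=\{v\},X_1,\dots,X_n$. Let $Q$ be a polyhedron with vertices $q_0,\dots,q_n$ such that $X_i$ is adjacent to $X_j$ whenever $q_iq_j$ is an edge. Then for every $\varepsilon>0$ there is a polyhedron with graph $G$ in which all vertices of $X_i$ are within $\varepsilon$ of $q_i$, for every $i$.
\end{lemma}

\begin{proof}
\emph{Polyhedra with a vertex at infinity.} We use Tutte's theorem in the following form \citep{Tutte,GGT}. If the outer cycle of a polyhedral graph is drawn as a strictly convex polygon, and every other vertex is a convex combination of its neighbors with positive coefficients, then the drawing is an embedding with strictly convex faces.

Let $Z$ be the cycle bounding the face of $G-v$ that contained $v$, and regard this face as the outer one. Place the vertices $w\in Z$, in their cyclic order, at distinct points $p_w$ on the boundary of a convex polygon $\Omega$, so that the corners are exactly the neighbors of $v$. Call such a placement \emph{proper}. Give positive weights $\omega_{uw}$ to the inner edges of $G-v$, and place the inner vertices at the unique minimizer of the energy $\sum\omega_{uw}|p_u-p_w|^2$. Each inner vertex is then the weighted average of its neighbors, and so lies in $\Omega$.

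We check that this divides $\Omega$ into strictly convex faces. The vertices of $Z$ on one side of $\Omega$ form, together with $v$, a face $f$ of $G$. If an inner vertex lay on this side, so would all its neighbors. This is impossible, because $G-f$ is connected and meets $Z$. Hence each vertex of $Z$ that is not a corner has a neighbor off the line of its side. Now give each $w\in Z$ a new neighbor $w^*$, and join the $w^*$ in a cycle. The resulting graph is polyhedral, since it arises from $G$ by joining $v$ to all of $Z$ and truncating $v$. Place $w^*$ where the ray from a fixed interior point of $\Omega$ through $p_w$ meets a large circle. Every $w\in Z$ is now in the interior of the convex hull of its neighbors, and Tutte's theorem applies.

By Maxwell's correspondence \citep[see][]{RG}, the equilibrium at the inner vertices is exactly the condition for the existence of affine functions $\varphi_f$, one for each bounded face, with
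\begin{equation}\label{eq:jump}
\varphi_f(x)-\varphi_g(x)=\omega_{uw}\det(p_w-p_u,\,x-p_u)
\end{equation}
whenever $f$ is to the left and $g$ to the right of the edge $uw$. They are unique once one of them is prescribed. Together they form a convex function on $\Omega$ with a crease along each inner edge. Its epigraph, with $v$ at vertical infinity, is projectively a polyhedron with graph $G$. Conversely, every polyhedron takes this form after a supporting plane that touches it only at a chosen vertex is sent to infinity. Vertices that are close in this picture remain close when the projective map is undone.

\emph{Adding edges.} Let $H$ be the planar graph on $\{0,\dots,n\}$ that records which of the sets $X_i$ are adjacent. It contains the graph of $Q$. By uniqueness of the embedding, an edge $ij$ of $H$ that is missing from $Q$ is a diagonal of a face of $Q$. Send $q_i$ to infinity. Then $q_j$ lies over an interior point of a side of $\Omega$. Push this point slightly outwards to make it a corner, move the other points of that side onto the two new sides, and keep the weights. This adds the edge $ij$ and changes $Q$ arbitrarily little. So we may assume that $Q$ has graph $H$.

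\emph{Expanding vertices.} Send $q_0$ to infinity, and let $\Omega$, $p_i$, $\omega_{ij}$ and $\psi_f$ be the polygon, positions, weights and affine functions describing $Q$. The plane graph $H$ arises from $G$ by contracting spanning trees of the $X_i$ and discarding loops and parallel edges. As $H$ is 3-connected, a loop or a pair of parallel edges has all other vertices on one side. Therefore each face of $H$ corresponds to a face of $G$ that visits the same sets $X_i$ in the same order, and the other faces of $G$ collapse to edges or vertices. The faces corresponding to the two faces at an edge $ij$ are joined by a dual path that crosses precisely the edges between $X_i$ and $X_j$. Also, $Z$ visits precisely the sets $X_i$ with $p_i$ on the boundary of $\Omega$, in their cyclic order.

For each inner edge $ij$ of $H-0$, divide $\omega_{ij}$ equally among the edges of $G$ between $X_i$ and $X_j$. Give weight $M$ to the edges inside the sets $X_i$, and weight $1$ to all remaining edges. For the moment, place all of $Z\cap X_i$ at $p_i$. This placement need not be proper, but the energy minimizer and the functions in \eqref{eq:jump} are still defined, and they depend continuously on the placement of $Z$.

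Let $M\to\infty$. Putting all of $X_i$ at $p_i$ gives an energy independent of $M$. Hence the diameter of each $X_i$ tends to zero, and every limit position minimizes the energy of $H-0$ with the given boundary. By uniqueness, the vertices of $X_i$ tend to $p_i$. The positions are rational functions of $M$, so $M(p_u-p_w)$ stays bounded for $u,w\in X_i$. Normalize by $\varphi_f=\psi_f$ for one bounded face $f$ of $H-0$. By \eqref{eq:jump}, all the $\varphi_f$ stay bounded, and summing \eqref{eq:jump} along the dual paths shows that $\varphi_f\to\psi_f$ for every bounded face of $H-0$. Each $X_i$, $i\ge1$, meets such a face. Since it is connected and the slopes are bounded, the heights of all its vertices tend to that of $q_i$.

Finally, fix a large $M$ and make the placement of $Z$ proper by an arbitrarily small change. To do so, spread the points along the boundary of $\Omega$, keeping a neighbor of $v$ at each corner, and then push the other neighbors of $v$ outwards one at a time, as above.
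\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Take a good comb in the graph $G$ of the polyhedron. We can choose five consecutive vertices of $L$ so that $C$ and the preceding part of $L$ have $K\ge2$ vertices together, while $C'$ and the following part have $K'\ge2$. For $m=5$ this is the definition, for $m=6$ we leave the spare vertex next to the smaller hub, and for $m\ge7$ we leave spare vertices at both ends. Note that $K+K'=V-5\ge6$.

Take the heptagon of Lemma~\ref{lem:hept}. By cutting its corners at $c$ and $c'$ if necessary, we obtain a strictly convex polygon $q_0,\dots,q_{m+1}$ in which the five chosen indices correspond to $b,a,r,a',b'$, the earlier vertices are arbitrarily close to $c$, and the later ones are arbitrarily close to $c'$. Let $q_0$ and $q_{m+1}$ represent $C$ and $C'$, and apply Lemma~\ref{lem:fan} with diagonals given by (ii) and (iii). Then apply Lemma~\ref{lem:minor} to the partition of $G$ into $C$, $C'$ and the single vertices $x_i$. The result is a polyhedron with graph $G$ whose vertices project arbitrarily close to an admissible family. Lemma~\ref{lem:flat} completes the proof.
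\end{proof}

\subsection{Finding a good comb}\label{sec:comb}

Call a path $L$ \emph{peripheral} if $G-L$ is connected and every vertex of $L$ has a neighbor outside $L$. Call two disjoint connected subsets of $G-L$ \emph{seeds} if each is adjacent to both ends of $L$. The seeds of a peripheral path can be enlarged to a partition of $G-L$ into two connected sets, and these are the hubs of a comb. The next lemma is the standard rerouting argument going back to \citet{Tutte}.

\begin{lemma}\label{lem:reroute}
Let $J$ be a nonempty connected set in a 3-connected graph $G$. If two vertices are joined by a path in $G-J$, then they are joined by a peripheral path that avoids $J$.
\end{lemma}

\begin{proof}
For an induced path $L$ joining them in $G-J$, list the components of $G-L$: first the one containing $J$, then the others by decreasing size. Choose $L$ so that the list of sizes is lexicographically largest. Suppose that there is more than one component. Let $X$ be the last, and let $s,t$ be its first and last neighbors on $L$. Since $\{s,t\}$ does not separate $G$, some vertex of $L$ strictly between them is adjacent to an earlier component. Replace the part of $L$ between $s$ and $t$ by a path through $X$, and shorten the result to an induced path. This increases the list, a contradiction. So $G-L$ is connected. As $L$ is induced and all degrees are at least 3, it is peripheral.
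\end{proof}

We now prove Proposition~\ref{prop:comb}. Suppose that $G$ is polyhedral, has $V\ge11$ vertices and has no good comb. A comb of a spanning subgraph is a comb of $G$. We may therefore assume that $G$ is minimally 3-connected: for every edge $uv$, some two vertices separate $u$ from $v$ in $G-uv$.

A vertex is \emph{cubic} if it has degree 3. A \emph{3-cut} is a separating set of three vertices, which we call its \emph{terminals}. Each component left by a 3-cut is adjacent to all three terminals. As $G$ has no $K_{3,3}$ minor, there are exactly two such components, the \emph{sides} of the cut. Our first claim is a known property of minimally 3-connected graphs \citep[cf.][]{Halin}.

\begin{claim}\label{c:tri}
Every triangle has at least two cubic vertices.
\end{claim}

\begin{proof}
Let $uvw$ be a triangle in which $u$ and $v$ are not cubic. Some pair $\{w,t\}$ splits $G-uv$ into components $A_u\ni u$ and $A_v\ni v$. The sets $A_u-u$ and $A_v-v$ are nonempty, so they are sides of $\{u,w,t\}$ and $\{v,w,t\}$. Some pair $\{v,t'\}$ separates $u$ from $w$ in $G-uw$, and necessarily $t'\in A_u-u$. Since $t$ is joined to $w$ through $A_v-v$, it is not adjacent to $u$. Hence $u$ has a neighbor in $A_u-\{u,t'\}$. As $G-\{u,t'\}$ is connected, this neighbor is joined through $A_u-\{u,t'\}$ to $w$ or to $t$. This contradicts the choice of $t'$.
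\end{proof}

\begin{claim}\label{c:face}
Every face has at most five vertices.
\end{claim}

\begin{proof}
Let $f=x_0\dots x_{k-1}$ be a face and let $C=G-f$. The path $x_1\dots x_{k-1}$ with hubs $\{x_0\}$ and $C$ is a comb, so $k\le6$. Suppose that $k=6$, so that $|C|\ge5$.

At least two vertices $y\in C$ are adjacent to $f$ and have $C-y$ connected. This is clear if $C$ has no cut vertex, and otherwise 3-connectivity provides one in each end-block of $C$. For such a $y$, let $\Pi_y$ be the set of vertices of $f$ whose only neighbor in $C$ is $y$. The sets belonging to two such vertices are disjoint. They do not cover $f$, since the two vertices would then separate $G$. So we may choose $y$ with $|\Pi_y|\le2$.

If $|\Pi_y|\le1$, label $f$ so that $y$ is adjacent to $x_0$ and $\Pi_y\subseteq\{x_0\}$. Then $x_1\dots x_5$ with hubs $\{x_0,y\}$ and $C-y$ is a good comb. If $|\Pi_y|=2$, its two vertices are consecutive by planarity, because the other four are all adjacent to the connected set $C-y$. Say $\Pi_y=\{x_0,x_1\}$. Then $yx_1x_2x_3x_4$ with hubs $\{x_5,x_0\}$ and $C-y$ is a good comb.
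\end{proof}

\begin{claim}\label{c:dom}
If a 3-cut $T$ has sides $A$ and $B$ with $|A|\ge2$, then every vertex of $B$ has a neighbor in $T$.
\end{claim}

\begin{proof}
Suppose that $t\in B$ has none. By Menger's theorem there are three paths from $t$ to $T$ that meet only at $t$. For $a\in T$, let $R_a$ be the path to $a$ with $t$ removed; thus $|R_a|\ge2$. The graph $B'=(B\cup T)-t$ is connected. Otherwise one of its components would contain at most one terminal, as well as a vertex of $B$, and this would give a cut of size at most 2. Call $a\in T$ \emph{dispensable} if the other two paths lie in one component of $B'-R_a$. Enlarge the three paths to a partition of $B'$ into connected sets. One of these sets is adjacent to both others, so at least two terminals, say $b$ and $c$, are dispensable.

Suppose that some $s\in A$ is not adjacent to a dispensable terminal $e$. Three paths from $s$ to $T$ extend our paths to three internally disjoint paths from $s$ to $t$. Let $J$ consist of the interiors of the two that avoid $e$, together with a path joining them in $B'-R_e$. Lemma~\ref{lem:reroute} gives a peripheral path from $s$ to $t$ avoiding $J$. It passes through $e$, which is adjacent to neither end, so it has at least five vertices. The two interiors are seeds of size at least 2, and we have a good comb.

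Hence every vertex of $A$ is adjacent to every dispensable terminal. Let $s'\in A$ be adjacent to the third terminal $a$, and let $s\in A$ be adjacent to $s'$. Then $s'$ is not cubic, so $s,b,c$ are cubic by Claim~\ref{c:tri}. In particular $s$ is not adjacent to $a$. Let $b'\in R_b$ and $c'\in R_c$ be the third neighbors of $b$ and $c$. Faces are induced, so the face containing the path $bsc$ contains $b'bscc'$. By Claim~\ref{c:face}, $b'$ and $c'$ are adjacent. So $a$ is dispensable too, a contradiction.
\end{proof}

\begin{claim}\label{c:notri}
$G$ has no triangle.
\end{claim}

\begin{proof}
Let $xyz$ be a triangle with $x,y$ cubic, and let $p,q$ be the third neighbors of $x,y$, respectively. By 3-connectivity $p\ne q$. So $T=\{z,p,q\}$ is a 3-cut with sides $A=\{x,y\}$ and $B$, where $|B|\ge6$. The set $A\cup T$ is connected, and it stays connected if one terminal is removed. By Claim~\ref{c:dom} every vertex of $B$ has a terminal neighbor. Therefore every path in $B$ is peripheral.

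\medskip\noindent\emph{Step 1: $B$ is not a tree.}
Suppose that it is. Each leaf is adjacent to at least two terminals. If $B$ is a path, its ends have a common terminal neighbor $a$, and $B$ with hubs $\{a\}$ and $(A\cup T)-a$ is a good comb.

Otherwise let $\ell,\ell',\ell''$ be any three leaves, and let $B^\circ$ be the rest of $B$. Suppose that $T=\{a,b,c\}$ and that both $\ell$ and $\ell'$ are adjacent to $a$ and $b$. Then each of $a,b,B^\circ$ is adjacent to $\ell$, to $\ell'$ and to a third connected set. This set is $\{\ell''\}$ if $\ell''$ is adjacent to $a$ and $b$, and $A\cup\{c,\ell''\}$ if not. We obtain a $K_{3,3}$ minor. So no two leaves share two terminals, and $B$ has exactly three leaves, one for each pair of terminals. Its three legs have at least five edges in total, so the two longest form a path with at least five vertices. Let $a$ be the common terminal neighbor of its ends, and let $\ell''$ be the third leaf. The seeds $A\cup\{a\}$ and $\{b,c,\ell''\}$ give a good comb.

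\medskip\noindent\emph{Step 2: an induced cycle in $B$.}
Let $D$ be such a cycle. Since $G-D$ is connected, $D$ is a face and $|D|\le5$. We show that of any two consecutive vertices $u,v$ of $D$, at least one is cubic.

Suppose that neither is, and let $\{s,t\}$ split $G-uv$ into $A_u\ni u$ and $A_v\ni v$. We may take $s\in D$ and $t\in A\cup T$, since $u$ and $v$ are joined both along $D$ and through $A\cup T$. At least two terminals lie in one component of $(A\cup T)-t$; by symmetry, let them lie in $A_v$. Then all vertices of $A_u\cap B$ have the remaining terminal $a$ as their only terminal neighbor. As $u$ is not cubic, it has a neighbor $w\in B-D$, and $w\in A_u$. By Claim~\ref{c:tri} for the triangle $auw$, both $a$ and $w$ are cubic. Since $a$ has a neighbor in $A$, it follows that $A_u\cap B=\{u,w\}$. So $s$ is both the other neighbor of $u$ on $D$ and the third neighbor of $w$. Then neither $u$ nor $s$ is cubic, and the triangle $uws$ contradicts Claim~\ref{c:tri}.

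Call the components of $B-D$ \emph{branches}. A vertex of $D$ adjacent to a branch is not cubic. Suppose that a branch were adjacent to two vertices of $D$. These would not be consecutive, so they and $A\cup T$ would form a $K_{3,3}$ minor with the branch and the two arcs of $D$ between them. Hence each branch is attached at one vertex of $D$ only, and consequently is adjacent to at least two terminals.

Since $|B|>|D|$, there is a branch $X$, attached at $v$, say. The neighbors $u,u'$ of $v$ on $D$ are cubic. Let $a,b$ be their respective terminal neighbors.

\medskip\noindent\emph{Step 3: $v$ is adjacent to neither $a$ nor $b$.}
Suppose, by symmetry, that $v$ is adjacent to $a$. Then $a$ is cubic by Claim~\ref{c:tri}, so $a\ne z$. We may assume that $a=p$, with neighbors $x,u,v$. Write $\{z,q\}=\{b,c\}$. Every branch is adjacent to both $b$ and $c$. The path $yxpu\dots u'$ that runs through all of $D-v$ is therefore peripheral, and it has seeds $\{b\}$ and $X\cup\{v,c\}$. If $|D|\ge4$, this gives a good comb.

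If $|D|=3$, consider the two faces at the edge $xp$. One contains $xpuu'b$, so $b$ is adjacent to $x$ by Claim~\ref{c:face}, that is, $b=z$. The other contains $vpxyq$, so $v$ is adjacent to $q$. We may now take $\{v,q\}$ as one seed, and $z$ with a neighbor in $X$ as the other. This again gives a good comb.

\medskip\noindent\emph{Step 4: the remaining case.}
We have $a\ne b$, since otherwise the distinct faces containing $auv$ and $au'v$ would share the nonadjacent vertices $a$ and $v$. So $T=\{a,b,c\}$, where $c$ is the only terminal neighbor of $v$. Every branch is adjacent to $a$ or to $b$. After interchanging $u$ with $u'$, or $(x,p)$ with $(y,q)$, and choosing $X$ among the branches at $v$, we are in one of two situations.

(a) \emph{$X$ is adjacent to $a$, and $b=q$.} Walk along $D-v$ from $u$ to the first vertex $w$ adjacent to $q$, and let $L=u\dots wqyx$. It has at least five vertices. The set $X\cup\{a,v,c\}$ is connected, the rest of $D-L$ is attached to $v$, and every branch is adjacent to $a$ or $c$. So $G-L$ is connected. As $L$ is induced, it is peripheral. Since $\{a,c\}=\{z,p\}$, we may take $\{v,c\}$ as one seed, and $a$ with a neighbor in $X$ as the other. This gives a good comb.

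(b) \emph{$(a,b,c)=(q,z,p)$, and no branch at $v$ is adjacent to $z$.} Then $X$ is a side of the 3-cut $\{v,p,q\}$, and it is the only branch at $v$. The vertex $z$ is not adjacent to $v$. It is not adjacent to $p$ or $q$ either, since the triangle $xzp$ or $yzq$ would then have two vertices of degree at least 4. By Claim~\ref{c:dom}, $X$ consists of a single vertex $t$, with neighbors $v,p,q$.

It now suffices to find a path in $B$ from $t$ to some $w$, with at least five vertices, and two distinct terminals $e,e'$ with the following property: $w$ is adjacent to $e$, and either $w$ or a neighbor $w'\in B$ of $w$ off the path is adjacent to $e'$. Indeed, start with the sets $\{x,p\}$ and $\{y,q\}$. Add $z$ to one of them so that $e$ and $e'$ are in different sets, and add $w'$, if it is needed, to the set containing $e'$. These are the seeds of a good comb.

Suppose that there is another branch $Y$, attached at $v'\in D-\{u,v,u'\}$. Let $w_1\in Y$ be adjacent to $v'$, and let $e$ be a terminal neighbor of $w_1$. Let $w_1\dots w_j$ be a shortest path in $Y$ to a vertex with a terminal neighbor $e'\ne e$. If $j=1$ we take the path $tvu\dots v'w_1$. Otherwise we continue it to $w_{j-1}$ and put $w'=w_j$.

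If there is no other branch, then $|B|\ge6$ forces $D$ to be a pentagon $vuw_1w_2u'$. If $w_1$ has a terminal neighbor other than $q$, we take the path $tvu'w_2w_1$ and put $w'=u$. Otherwise $\{u,w_1\}$ is a side of the 3-cut $\{q,v,w_2\}$. This cut contains no neighbor of $x$, contrary to Claim~\ref{c:dom}.
\end{proof}

\begin{claim}\label{c:cut}
Every 3-cut has a side consisting of one vertex.
\end{claim}

\begin{proof}
Suppose that both sides $A,B$ of $\{a,b,c\}$ have at least two vertices. By Claims~\ref{c:dom} and~\ref{c:notri}, every vertex of $B$ has a terminal neighbor, and adjacent vertices have none in common.

If $B$ contains a cycle, then this cycle has at least four vertices. So two nonconsecutive ones, $u$ and $u'$, are adjacent to the same terminal, say $a$. Each of the two arcs between them is adjacent to $b$ or $c$. Then $u$, $u'$ and $A\cup\{b,c\}$ form a $K_{3,3}$ minor with $a$ and the two arcs.

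So $B$ is a tree. Let $\ell$ be a leaf, adjacent to $a$ and $b$, say. Its neighbor $w$ in $B$ has $c$ as its only terminal neighbor, so $w$ is not a leaf. Let $\ell'$ be another leaf, and let $B'$ be its component in $B-w$. If $B'=\{\ell'\}$, then $\ell'$ is adjacent to $a$ and $b$. Otherwise $\ell'$ and its neighbor in $B'$ are together adjacent to all three terminals. In both cases $\ell$, $B'$ and $A\cup\{c\}$ form a $K_{3,3}$ minor with $a,b,w$.
\end{proof}

\begin{claim}\label{c:disc}
Let $\Delta$ be the union of two faces with a common edge, or of the three faces at a cubic vertex, and let $Z$ be its boundary cycle. Then $Z$ has no chord outside $\Delta$, and $G-\Delta$ is connected.
\end{claim}

\begin{proof}
Let a face $h$ outside $\Delta$ contain two vertices $s,t\in Z$. If they lie on a common face of $\Delta$, they are joined by an edge of $h\cap Z$. Otherwise there are faces $f,g$ of $\Delta$ with a common edge $uv$ such that $s\in f-g$ and $t\in g-f$. A closed curve through $f,h,g$ meets $G$ only in $s$, $t$ and the midpoint of $uv$. So $\{s,t\}$ splits $G-uv$ into components $A_u\ni u$ and $A_v\ni v$, where we may assume that $|A_v|\ge5$. Claim~\ref{c:cut}, applied to $\{s,t,v\}$, gives $A_u=\{u\}$. Thus $u$ has the neighbors $s,t,v$. By Claim~\ref{c:notri}, $s$ and $t$ are not adjacent. Hence $h$ is the third face at $u$, and $sut$ is a path in $h\cap Z$.

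This excludes outer chords, and it shows that $h\cap Z$ is a path whenever it is nonempty. Two cyclically consecutive edges leaving $\Delta$ lie on a common face $h$, so their outer ends are joined by the path $h-Z$. Therefore $G-\Delta$ is connected.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comb}]
By Claims~\ref{c:face} and~\ref{c:notri}, all faces of our counterexample are quadrilaterals or pentagons. Suppose that a pentagon has consecutive vertices $v,u,w$. Let $\Delta$ be the union of the two faces at $uv$; it has seven or eight vertices. By Claim~\ref{c:disc}, every vertex of $Z-\{u,v\}$ is adjacent to $G-\Delta$. So the path $Z-\{u,w\}$ with hubs $\{u,w\}$ and $G-\Delta$ is a good comb.

Hence all faces are quadrilaterals. By Euler's formula some vertex is cubic, and not all are, since $V\ne8$. Choose a cubic vertex $v$ with a neighbor $u$ that is not cubic. Let $\Delta$ be the union of the three faces at $v$, so that $Z$ is a hexagon. By Claim~\ref{c:disc}, $G-\Delta$ is adjacent to $u$ and to the three vertices of $Z$ that are not neighbors of $v$. So the path $Z-u$ with hubs $\{u,v\}$ and $G-\Delta$ is a good comb. This is the final contradiction.
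\end{proof}

\subsection{Other dimensions}\label{sec:dim}

We now prove Theorem~\ref{thm:dim}. Necessity is again Theorem~\ref{thm:PRDB}. For $d=2$, cut the corners $c,c'$ of the heptagon with $(K,K')=(V-7,2)$ to obtain a $V$-gon, and apply Lemma~\ref{lem:flat}. It remains to prove the statement about projective images.

Call a map from the vertices of a polytope $P$ to $\R^2$ \emph{attainable} if it is a limit of maps $v\mapsto\Lambda(v)/\ell(v)$, where $\Lambda$ and $\ell$ are affine and $\ell>0$ on $P$. The map $(\Lambda,0,\dots,0)/\ell$ can be perturbed to a nonsingular projective map. By Lemma~\ref{lem:flat}, it is therefore enough to find an attainable map whose values form an admissible family. We use three observations.

\emph{Extension.} Let $\varphi,\psi$ be nonnegative affine functions on $P$ whose common zero set is a proper face $\Phi$. For any $c,c'\in\R^2$, an attainable map on $\Phi$ extends to an attainable map on $P$ by
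\begin{equation}\label{eq:ext}
v\mapsto\frac{\varphi(v)c+\psi(v)c'}{\varphi(v)+\psi(v)}\qquad(v\notin\Phi).
\end{equation}
To see this, let $M\to\infty$ in $(\Lambda+M\varphi c+M\psi c')/(\ell+M\varphi+M\psi)$. Taking $c=c'$, we may send all vertices outside $\Phi$ to any one point.

\emph{One extra vertex.} The vertices of a $j$-polytope with $j+2$ vertices can be mapped attainably, in some order, onto those of any strictly convex $(j+2)$-gon. Indeed, their only affine dependency has the form $\sum_{I}\alpha_iv_i=\sum_{I'}\alpha_iv_i$, where $\alpha_i>0$ and $I,I'$ are disjoint sets with at least two elements each. Label the vertices $r_i$ of the polygon so that a diagonal with ends in $I$ crosses one with ends in $I'$. The relative interiors of the two convex hulls then meet, so $\sum_I\beta_i(r_i,1)=\sum_{I'}\beta_i(r_i,1)$ for some $\beta_i>0$. Put $\ell(v_i)=\beta_i/\alpha_i$ on $I\cup I'$, put $\ell(v_i)=1$ elsewhere, and put $\Lambda(v_i)=\ell(v_i)r_i$. These values respect the dependency, so they define affine maps.

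\emph{Scaling.} If $r$ is shadowed by $r'$ and $\mu\ge\mu'>0$, then $r/\mu$ is shadowed by $r'/\mu'$. So in an admissible family we may multiply the multiplicity of a point by $\mu$ and divide the point by $\mu$, provided that the unshadowed point has factor 1 and the factors do not decrease along the chains of shadowing.

\medskip\noindent\emph{The case $d\ge3$, $V\ge26$.}
Some 2-face has $w+2\le5$ vertices, because every 3-polytope has such a face. Let
\[
a=(101,240),\qquad b=(100,0),\qquad c=(31,-46),\qquad r=-(a+wb+21c).
\]
Then $b\cdot c-|c|^2=23$, $a\cdot b-|b|^2=100$ and $r\cdot a-|a|^2=30487-10100w>0$. By repeated extension, send the ends of an edge of this face to $r$ and $a$, its other $w$ vertices to $b$, and the remaining $k\ge21$ vertices of $P$ to $21c/k$. This family is admissible.

\medskip\noindent\emph{The case $d\ge6$, $V\ge11$.}
For a chain of faces $\Phi_0\subset\dots\subset\Phi_d=P$ with $\dim\Phi_k=k$, let \emph{layer} $k$ be the set of vertices of $\Phi_k$ outside $\Phi_{k-1}$, and let $w_k$ be its size. Thus $w_0=w_1=1$. By extension, each layer can be sent to an arbitrary point. Choose the chain so that $(w_k)$ is lexicographically least. The other $k$-face between $\Phi_{k-1}$ and $\Phi_{k+1}$ has all its vertices outside $\Phi_{k-1}$ in layer $k+1$. Hence $w_k\le w_{k+1}$ for all $k$. Let $W=w_6+\dots+w_d$.

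Besides the heptagons of Lemma~\ref{lem:hept}, we need four further admissible families. In each of them $a=(37,16)$, $b=(25,-11)$, $c=(11,-19)$, and $r$ has multiplicity one:
\[
\begin{array}{c|c|cccc}
&\text{multiplicities of }a,b,c;\ a',b',c'&a'&b'&c'&r\\\hline
\mathrm{I}&1,1,4;\ 1,2,2&(-37,16)&(-25,-11)&(-11,-19)&(3,115)\\
\mathrm{II}&1,3,3;\ 1,1,3&(-41,20)&(-31,-10)&(-23,-19)&(-4,121)\\
\mathrm{III}&1,3,3;\ 1,3,3&(-37,16)&(-25,-11)&(-11,-19)&(0,148)\\
\mathrm{IV}&1,3,3;\ 3,3,3&(-24,6)&(-15,-8)&(-9,-12)&(-1,116)
\end{array}
\]
In each row the weighted sum is zero, and along both chains $r,a,b,c$ and $r,a',b',c'$ every point shadows the next.

Suppose first that $w_4\ge2$, and let $j\in\{2,3,4\}$ be the first index with $w_j\ge2$.
\begin{itemize}
\item If $w_j\ge3$, use family IV, III or II for $j=2,3,4$, respectively. Send the $j$ single vertices to the points of multiplicity 1. Send the groups of sizes $w_j,\dots,w_5,W$ to the points of multiplicity 3, in increasing order along each chain, and scale.
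\item If $w_j=2$ and $j=2$, send $\Phi_2$ onto the convex quadrilateral $r,a,b,a'$ of family I. Send layer 3 to $b'$, layer 4 to $c'$ and the remaining $w_5+W\ge4$ vertices to $c$, and scale.
\item If $w_j=2$ and $j=3$, send $\Phi_3$ onto the vertices $b,a,r,a',b'$ of a heptagon from Lemma~\ref{lem:hept}, layer 4 to $c'$, and the rest to $c$.
\item If $w_j=2$ and $j=4$, send $\Phi_4$ onto $b,a,r,a',b',c'$, layer 5 to $c'$, and the rest to $c$.
\end{itemize}
In the last two cases $K,K'\ge2$ and $K+K'=V-5$, as Lemma~\ref{lem:hept} requires.

Now suppose that $w_4=1$, and send the simplex $\Phi_4$ onto the vertices $b,a,r,a',b'$ of a heptagon. If $w_5\ge2$, send layer 5 to $c'$ and the rest to $c$. If $w_5=1$ and $d\ge7$, send layers 5 and 6 to $c'$ and the remaining $K$ vertices to $c$. Here $K\ge w_6$ and $K+w_6\ge5$, so $K\ge3$.

There remains the case $d=6$, $w_5=1$, in which $\Phi_5$ is a simplex facet. Let $\varphi$ be an affine function, nonnegative on $P$, that defines it. The functions defining the six neighboring facets restrict to multiples of the barycentric coordinates on $\Phi_5$. They are thus linearly independent and have at most one common zero. So one of them, $\psi$, is positive at some vertex outside $\Phi_5$. Let $\Phi$ be the 4-simplex $\{\varphi=\psi=0\}$, and send it onto $b,a,r,a',b'$ in the heptagon with $(K,K')=(V-7,2)$. Extend by \eqref{eq:ext}, with $\mu\psi$ in place of $\psi$. The total coefficient of $c'$ is
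\[
\sum_{v\notin\Phi}\frac{\mu\psi(v)}{\varphi(v)+\mu\psi(v)}.
\]
It tends to 1 as $\mu\to0$, and to at least 2 as $\mu\to\infty$. So it equals 2 for some $\mu\in(0,\infty]$, and then the family has sum zero. Both $c$ and $c'$ occur in it. A point strictly between them is shadowed by one of them, unless it lies on the vertical axis. A small horizontal shear removes this possibility and preserves the other conditions. This completes the proof of Theorem~\ref{thm:dim}. \qed

\section{Discussion}

\subsection{Prescribing the number of stable equilibria}

Theorem~\ref{thm:exist} shows that adding the requirement $S=2$ to $U=1$ excludes no combinatorial type. The 0-skeletons we construct are very flat, with one stable equilibrium on each side, so the construction gives no information about other values of $S$. In particular it does not address $S=U=1$, for which \citet{DK} found a 0-skeleton with 21 vertices. Lemma~\ref{lem:minor} does not require flatness, however, and it may be useful for transferring such examples to other combinatorial types.

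\subsection{The remaining dimensions}

We have not been able to treat all polytopes with $d\in\{4,5\}$ and $11\le V\le25$. These form finitely many combinatorial types, and they are the only ones, in any dimension, that Theorem~\ref{thm:dim} leaves undecided. The bound 26 comes from a single four-point configuration, and we have not tried to optimize it. Reaching $V=11$ seems to need a new idea. Our configurations for $V=11$ have seven distinct points, whereas a chain of faces has only five or six layers in these dimensions, and the proof of Lemma~\ref{lem:minor} is specific to dimension three.

\end{document}
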